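\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Suita Conjecture for Ricci Curvature and Volumes of Balls]
{On the Suita Conjecture \\ for Ricci Curvature and for Volumes of Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Suita conjecture, now a theorem, says that the capacity metric of a plane domain has curvature at most $-4$. Its known version in $\mathbb C^n$ is a pointwise lower bound for the Bergman kernel. We prove the curvature statement itself in every dimension. On a bounded pseudoconvex domain the transfinite diameter of the Azukawa indicatrix defines an invariant volume form, and its Ricci form satisfies two sharp inequalities, each of which is the Suita conjecture when $n=1$. The proof uses no sharp $L^2$-estimate. We also prove a volume comparison theorem: in every bounded convex domain the integral of the Bergman kernel over a Kobayashi ball of radius $R$ lies between $\sinh^{2n}R$ and $\binom{2n-1}{n}\sinh^{2n}R$. In particular all these domains have volume entropy $2n$.
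\end{abstract}

\maketitle

\section*{\bf Introduction}

For a bounded pseudoconvex domain $\Omega$ in $\mathbb C^n$ and $w\in\Omega$, B\l ocki and Zwonek \cite{BZ1} proved that
\begin{equation}\label{bz}
K_\Omega(w)\geq\frac1{\lambda(I_\Omega(w))}.
\end{equation}
In this formula $K_\Omega$ denotes the diagonal Bergman kernel, $\lambda$ the Lebesgue measure, and $I_\Omega(w)=\{X\colon A_\Omega(w;X)<1\}$ the indicatrix of the Azukawa metric
$$A_\Omega(w;X)=\limsup_{\zeta\to0}\frac{e^{G_w(w+\zeta X)}}{|\zeta|}.$$
The Green function $G_w$ is the largest negative plurisubharmonic function on $\Omega$ with $G_w(z)\leq\log|z-w|+O(1)$ near $w$.

If $\Omega$ is convex then $A_\Omega$ is the Kobayashi metric, by Lempert's theorem \cite{L}. In this case \eqref{bz} is due to B\l ocki \cite{B2}, and by \cite{BZ1} one also has
\begin{equation}\label{four}
K_\Omega(w)\leq\frac{4^n}{\lambda(I_\Omega(w))}.
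\end{equation}
The product $K_\Omega\,\lambda(I_\Omega)$ was computed for some ellipsoids in \cite{BZ2}. The convex domains with equality in \eqref{bz} have recently been determined by Wang \cite{W}.

For $n=1$ we have $A_\Omega(w;X)=c_\Omega(w)|X|$, where $c_\Omega(w)$ is the logarithmic capacity of the complement with respect to $w$, and \eqref{bz} reads $c_\Omega^2\leq\pi K_\Omega$. This was conjectured by Suita \cite{S} and proved in \cite{B1}; see also \cite{GZ} and \cite{BL}. Suita showed that $(\log c_\Omega)_{w\bar w}=\pi K_\Omega$, so his conjecture is the inequality
\begin{equation}\label{suita}
(\log c_\Omega)_{w\bar w}\geq c_\Omega^2.
\end{equation}
It says that the metric $c_\Omega|dw|$ has curvature at most $-4$. For $n\geq2$ the estimate \eqref{bz} no longer has this meaning. Our aim is to prove in all dimensions both a curvature bound and the volume comparison that one expects to accompany it.

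The size of the indicatrix will be measured by capacity. Let $dd^c=\frac i\pi\partial\bar\partial$ and let $\omega=dd^c\log|X|$ be the Fubini--Study form on $\mathbb P^{n-1}$. The function $\psi=\log(A_\Omega(w;X)/|X|)$ is bounded and $\omega$-plurisubharmonic there, and we define $c_\Omega(w)$ by
\begin{equation}\label{cap}
\log c_\Omega(w)=\frac1n\sum_{j=0}^{n-1}\int_{\mathbb P^{n-1}}\psi\,(\omega+dd^c\psi)^j\wedge\omega^{n-1-j}.
\end{equation}
For $n=1$ this is the capacity above. If $\psi$ is continuous then by Rumely's formula \cite{R} the number $1/c_\Omega(w)$ is the transfinite diameter of the closed indicatrix, normalized to be $1$ for the unit ball $\mathbb B$. The volume form $c_\Omega^{2n}d\lambda$ is biholomorphically invariant. Our first result bounds its Ricci curvature. In the statement
$$\widehat A_\Omega(w;X)=\sup\{|\ell(X)|\colon \ell\text{ is linear},\ |\ell|\leq A_\Omega(w;\cdot)\}$$
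is the norm whose unit ball is the convex hull of $I_\Omega(w)$.

\begin{thm}\label{thm1}
Let $\Omega$ be a bounded pseudoconvex domain in $\mathbb C^n$ and $u=\log c_\Omega^{2n}$. Then $u$ is plurisubharmonic and locally bounded,
\begin{equation}\label{ma}
\det(u_{j\bar l})\geq(n+1)^nc_\Omega^{2n},
\end{equation}
and for every $X\in\mathbb C^n$
\begin{equation}\label{ric}
\sum_{j,l}u_{j\bar l}X_j\bar X_l\geq2\,\widehat A_\Omega(\cdot\,;X)^2.
\end{equation}
\end{thm}

Both are inequalities between measures, the first in the sense of Bedford and Taylor \cite{BT}. For $n=1$ each of them is \eqref{suita}. Both constants are optimal in every dimension. In the ball $u=-(n+1)\log(1-|w|^2)$ gives equality in \eqref{ma}. In the polydisc $u=-2\sum\log(1-|w_j|^2)+const$ gives equality in \eqref{ric} for the coordinate directions.

By \eqref{ric}, $dd^cu$ is an invariant K\"ahler current which dominates the Carath\'eodory metric. By \eqref{ma}, $u$ is a subsolution of the K\"ahler--Einstein equation. For example, if $\Omega$ is a regular covering of a compact manifold $M$, then integrating \eqref{ma} gives
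$$(-c_1(M))^n\geq\frac{n!\,(n+1)^n}{\pi^n}\int_Mc_\Omega^{2n}\,d\lambda,$$
with equality for ball quotients.

An inequality like \eqref{ma} is known for the Carath\'eodory volume form \cite{K}, which is a supremum of holomorphic pull-backs from the ball. The capacity has no such description, already for $n=1$. We use instead the Pl\"ucker formula for jets of high order and the inequality between the arithmetic and geometric means. The only $L^2$-estimate needed is that of H\"ormander, and its constant plays no role. This proof of \eqref{suita} seems to be new also for plane domains.

We now turn to volumes. For $R>0$ set
$$B_\Omega(w,R)=\{G_w<\log\tanh R\}.$$
For convex $\Omega$ this is the Kobayashi ball with centre $w$ and radius $R$. We measure it with the invariant volume $K_\Omega\,d\lambda$.

\begin{thm}\label{thm2}
Let $\Omega$ be a bounded convex domain in $\mathbb C^n$. Then for all $w\in\Omega$ and $R>0$
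\begin{equation}\label{vol}
\sinh^{2n}R\leq\int_{B_\Omega(w,R)}K_\Omega\,d\lambda\leq\binom{2n-1}{n}\sinh^{2n}R.
\end{equation}
The first inequality holds for every bounded pseudoconvex $\Omega$, and it is an equality if $\Omega$ is balanced with respect to $w$.
\end{thm}

Since $R^{-2n}\lambda(B_\Omega(w,R))\to\lambda(I_\Omega(w))$ as $R\to0$, the infinitesimal case of \eqref{vol} is
\begin{equation}\label{point}
1\leq K_\Omega(w)\,\lambda(I_\Omega(w))\leq\binom{2n-1}{n}.
\end{equation}
This contains \eqref{four}; for $n=2$ the constant is $3$ instead of $16$. The upper constant is optimal for $n=1$. We do not determine the best one for $n\geq2$, a question raised for \eqref{point} in \cite{BZ2}.

The main content of Theorem \ref{thm2} is at large $R$. It gives
$$\lim_{R\to\infty}\frac1R\log\int_{B_\Omega(w,R)}K_\Omega\,d\lambda=2n$$
for every bounded convex domain, with no assumption on the boundary. By \eqref{point} the same holds for the Busemann volume $d\lambda/\lambda(I_\Omega)$ of the Kobayashi metric. The Hilbert metric of a convex body in $\mathbb R^n$ behaves differently: its volume entropy is at most $n-1$ \cite{T}, equals $n-1$ for ellipsoids, and vanishes for polytopes.

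Finally, the two most obvious versions of \eqref{suita} in higher dimension are false. Neither the holomorphic curvature of the Azukawa metric nor the Ricci curvature of the volume form $d\lambda/\lambda(I_\Omega)$ has to be nonpositive.

\begin{prop}\label{prop}
There are a smooth, bounded, strongly pseudoconvex balanced domain $\Omega$ in $\mathbb C^2$ and $X\in\mathbb C^2$ such that neither $\log A_\Omega(\zeta X;X)$ nor $-\log\lambda(I_\Omega(\zeta X))$ is a subharmonic function of $\zeta$.
\end{prop}

\section{\bf Jets of square integrable holomorphic functions}

Let $\Omega$ be bounded and pseudoconvex. By $H$ we denote the space of holomorphic functions in $L^2(\Omega)$, and by $H_k(w)$ the subspace of those vanishing at $w$ to order at least $k$. Let $P_k$ be the space of homogeneous polynomials of degree $k$ and $d_k=\binom{k+n-1}{n-1}$ its dimension. For $p\in P_k$ set
$$\|p\|_w=\min\{\|f\|\colon f\in H,\ f(w+z)=p(z)+O(|z|^{k+1})\}.$$
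This is a Hermitian norm, and taking the leading term is an isometry from $H_k(w)\ominus H_{k+1}(w)$ onto $P_k$.

We compare it with the fixed Hermitian norm $|\cdot|_*$ on $P_k$ for which the monomials are orthogonal and $|z^\alpha|_*^2=\alpha!/k!$. The number $|p|_*^2/d_k$ is the mean of $|p|^2$ over the unit sphere, and
\begin{equation}\label{star}
\sup_{\mathbb B}|p|\leq|p|_*\leq\sqrt{d_k}\,\sup_{\mathbb B}|p|.
\end{equation}
If $e^{-s_1},\dots,e^{-s_{d_k}}$ are the eigenvalues of $\|\cdot\|_w^2$ with respect to $|\cdot|_*^2$, we put
$$\sigma_k(w)=\frac{s_1+\dots+s_{d_k}}{d_k},\qquad S_k=\sum_{j=0}^kd_j\sigma_j.$$
Thus $e^{d_k\sigma_k(w)}$ is the ratio of the volumes of the unit balls of $\|\cdot\|_w$ and $|\cdot|_*$.

If $\Omega$ is hyperconvex then $e^{G_w}$ is continuous and tends to $1$ at the boundary \cite{D}, and $A_\Omega$ is continuous \cite{Zw}. Hence so is $c_\Omega$. We will use Theorem A of Berman and Boucksom \cite{BB} for the continuous weight $\log A_\Omega(w;\cdot)$ on $\mathcal O(1)$ over $\mathbb P^{n-1}$. It says that
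\begin{equation}\label{bb}
\lim_{k\to\infty}\frac1{2kd_k}\log
\frac{\operatorname{vol}\{p\in P_k\colon\sup_{I_\Omega(w)}|p|\leq1\}}
{\operatorname{vol}\{p\in P_k\colon\sup_{\mathbb B}|p|\leq1\}}=\log c_\Omega(w).
\end{equation}
For $n=1$ this is obvious. A linear map $T$ acts on $P_k$ with determinant $(\det T)^{kd_k/n}$. So by \eqref{bb}, applying $T$ to the indicatrix divides $c_\Omega^{2n}$ by $|\det T|^2$, which is the invariance of $c_\Omega^{2n}d\lambda$.

The first part of the next lemma is a variant of an approximation theorem of Nivoche \cite{N}; see also \cite{BZ3} for $n=1$.

\begin{lem}\label{asym}
Let $\Omega$ be bounded and hyperconvex, $w\in\Omega$ and $\varepsilon>0$. There is $C$ such that for all $k$ and $p\in P_k$
\begin{equation}\label{two}
C^{-1}e^{-k\varepsilon}\sup_{I_\Omega(w)}|p|\leq\|p\|_w\leq Ce^{k\varepsilon}\sup_{I_\Omega(w)}|p|.
\end{equation}
Moreover, pointwise and locally boundedly in $\Omega$,
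\begin{equation}\label{lim}
\frac{\sigma_k}k\longrightarrow\frac un,\qquad\frac{S_k}{k^2d_k}\longrightarrow\frac u{n(n+1)}.
\end{equation}
\end{lem}

\begin{proof}
Assume that $w=0$ and write $G=G_0$, $A=A_\Omega(0;\cdot)$, $I=I_\Omega(0)$. The open set $D=\{G<-\varepsilon\}$ is relatively compact in $\Omega$. If $v$ is negative and plurisubharmonic on $D$ and $v\leq\log|z|+O(1)$, then
\begin{equation}\label{glue}
v\leq G+\varepsilon\quad\text{on }D.
\end{equation}
Indeed, $\max(v-\varepsilon,G)$, extended by $G$ outside $D$, competes in the definition of $G$.

Let $k\geq1$ and let $f\in H_k(0)$ have norm $1$ and leading term $p$. We have $|f|<C$ on $D$, with $C$ independent of $f$. By \eqref{glue} applied to $v=\frac1k\log(|f|/C)$ we get $|p|\leq Ce^{k\varepsilon}A^k$. This is the first inequality in \eqref{two}.

For the second one we use that $g_t(X)=G(tX)-\log t$ tends to $\log A(X)$ uniformly on the unit sphere as $t\to0^+$ (see \cite{Zw}). We recall why. By \eqref{glue} for $v=G\circ T$, with $T$ unitary and close to the identity, the bounded family $g_t$ is asymptotically equicontinuous. Since $G(\zeta X)-\log|\zeta|$ extends subharmonically across $\zeta=0$, both the maximum and the mean of $g_t$ over the circle $\{e^{i\theta}X\}$ tend to $\log A(X)$. So $\log A$ is the only possible limit.

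Choose a ball $U\Subset\Omega$ centred at $0$ on which $A\leq e^{G+\varepsilon}$, and $\chi\in C_0^\infty(U)$ equal to $1$ near $0$. If $\sup_I|p|=1$ then $|p|\leq A^k\leq e^{k(G+\varepsilon)}$ on $U$. H\"ormander's estimate \cite[Theorem 4.4.2]{H} gives a solution of $\bar\partial h=p\,\bar\partial\chi$ with
$$\int_\Omega|h|^2e^{-2(k+n)G}d\lambda\leq C_1\int_\Omega|p|^2|\bar\partial\chi|^2e^{-2(k+n)G}d\lambda\leq C_2e^{2k\varepsilon},$$
where the constants do not depend on $k$ or $p$. Near $0$ the function $h$ is holomorphic and $|h|^2|z|^{-2(k+n)}$ is integrable, so $h=O(|z|^{k+1})$. Therefore $\chi p-h$ is holomorphic with leading term $p$, and its norm is at most $Ce^{k\varepsilon}$.

The first limit in \eqref{lim} follows from \eqref{star}, \eqref{bb} and \eqref{two}. It implies the second one, because
$$\sum_{j\leq k}jd_j=\frac{k(k+n)d_k}{n+1}.$$
Finally, if $w+r\mathbb B\subset\Omega\subset w+r'\mathbb B$ then $\|p\|_{L^2(r\mathbb B)}\leq\|p\|_w\leq\|p\|_{L^2(r'\mathbb B)}$. Hence $\sigma_k/(k+1)$ is locally uniformly bounded.
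\end{proof}

The second lemma is the classical Pl\"ucker formula for osculating spaces, written in our notation. We put $\partial_X=\sum X_j\partial_j$ and $v_{X\bar X}=\sum v_{j\bar l}X_j\bar X_l$.

\begin{lem}\label{plu}
The function $S_k$ is smooth and
$$(S_k)_{X\bar X}(w)=\sum_q\|\partial_Xq\|_w^2,$$
where $q$ runs over any basis of $P_{k+1}$ orthonormal with respect to $\|\cdot\|_w$.
\end{lem}

\begin{proof}
The annihilator $E(w)\subset H^*$ of $H_{k+1}(w)$ has the frame $f\mapsto\partial^\alpha f(w)$, $|\alpha|\leq k$, which is holomorphic in $w$. The dual frame of $H/H_{k+1}(w)$ consists of the classes of $(z-w)^\alpha/\alpha!$. Orthogonalizing them from the highest degree downwards, we see that their Gram determinant is a constant multiple of $e^{-S_k(w)}$. So the Gram determinant of the frame of $E(w)$ is a constant multiple of $e^{S_k(w)}$.

Fix $w$ and take constant linear combinations $e_1,\dots,e_d$ of this frame which are orthonormal at $w$. With $e=e_1\wedge\dots\wedge e_d$ we have $S_k=\log\|e\|^2+const$, and at $w$
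$$(S_k)_{X\bar X}=\|\partial_Xe\|^2-|\langle\partial_Xe,e\rangle|^2=\sum_a\operatorname{dist}(\partial_Xe_a,E(w))^2.$$
The distance from a functional to $E(w)$ is the norm of its restriction to $H_{k+1}(w)$. The last sum is therefore $\sum_f\sum_a|(\partial_Xe_a)(f)|^2$, where $f$ runs over an orthonormal basis of $H_{k+1}(w)$.

Let $q$ be the term of degree $k+1$ of such an $f$ at $w$. The $k$-jet of $\partial_Xf$ at $w$ is $\partial_Xq$, so $\sum_a|(\partial_Xe_a)(f)|^2=\|\partial_Xq\|_w^2$. It remains to choose the basis as the union of bases of $H_{k+1}(w)\ominus H_{k+2}(w)$ and $H_{k+2}(w)$.
\end{proof}

\section{\bf Proof of Theorem \ref{thm1}}

We may assume that $\Omega$ is hyperconvex. Indeed, let hyperconvex domains $\Omega_j$ increase to $\Omega$. Their Green functions decrease to $G_w$. The number $\log A_\Omega(w;X)$ is the value at $0$ of the subharmonic extension of $G_w(w+\zeta X)-\log|\zeta|$, and decreasing limits preserve subharmonicity. Hence $A_{\Omega_j}$ decreases to $A_\Omega$. By \eqref{cap} and the monotone convergence theorem of \cite{BT}, $c_{\Omega_j}$ decreases to $c_\Omega$. Comparison with balls gives
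$$1/\operatorname{diam}\Omega\leq c_\Omega\leq1/\operatorname{dist}(\cdot,\partial\Omega).$$
Thus all the assertions, as well as the invariance of the volume form, pass to the limit.

For hyperconvex $\Omega$ the function $u$ is continuous. It is plurisubharmonic by \eqref{lim} and Lemma \ref{plu}.

\vskip 10pt
\noindent{\bf The inequality \eqref{ma}}
\vskip 7pt

Write $\mathcal Lv=\sum_jv_{j\bar j}$ and
$$m_k=(k+1)(k+n)d_k=(k+1)^2d_{k+1}.$$
We claim that
\begin{equation}\label{toda}
\mathcal LS_k\geq m_k\,e^{\sigma_{k+1}-\sigma_k}.
\end{equation}
Fix $w$. Choose bases $(p_a)$ of $P_k$ and $(q_b)$ of $P_{k+1}$ which are orthonormal for $|\cdot|_*$ and orthogonal for $\|\cdot\|_w$. Write $\|p_a\|_w^2=e^{-s_a}$ and $\|q_b\|_w^2=e^{-t_b}$. By Lemma \ref{plu}
$$\mathcal LS_k(w)=\sum_{a,b}\gamma_{ab}\,e^{t_b-s_a},\qquad\gamma_{ab}=\sum_j|\langle\partial_jq_b,p_a\rangle_*|^2.$$
With respect to $|\cdot|_*$ the adjoint of $\partial_j\colon P_{k+1}\to P_k$ is multiplication by $(k+1)z_j$. Euler's identity gives $\sum\partial_j^*\partial_j=(k+1)^2$ on $P_{k+1}$ and $\sum\partial_j\partial_j^*=(k+1)(k+n)$ on $P_k$. This means that
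$$\sum_a\gamma_{ab}=\frac{m_k}{d_{k+1}},\qquad\sum_b\gamma_{ab}=\frac{m_k}{d_k}.$$
The weights $\gamma_{ab}/m_k$ thus have sum $1$, and the mean of $t_b-s_a$ with respect to them is $\sigma_{k+1}-\sigma_k$. Jensen's inequality gives \eqref{toda}.

We have no control of an individual difference $\sigma_{k+1}-\sigma_k$, so we average over $k$. Set
$$v_N=\frac1N\sum_{k=0}^{N-1}\frac{S_k}{m_k}.$$
By \eqref{toda} and the inequality between the arithmetic and geometric means,
$$\mathcal Lv_N\geq\exp\frac{\sigma_N-\sigma_0}N.$$
By \eqref{lim}, $v_N$ tends to $u/(n(n+1))$ and the right-hand side tends to $e^{u/n}$, both in $L^1_{loc}$. Hence
$$\frac1n\,\mathcal Lu\geq(n+1)e^{u/n}.$$
For $n=1$ this is already \eqref{suita}.

Linear changes of coordinates with determinant $1$ preserve $u$. Therefore
$$\frac1n\sum_{j,l}Q_{jl}\,u_{j\bar l}\geq(n+1)e^{u/n}$$
for every constant positive Hermitian matrix $Q$ with $\det Q=1$. Let $u^\delta$ be the standard regularizations of $u$. Since $e^{u/n}$ is subharmonic, convolution does not decrease it, so the same inequality holds pointwise with $u^\delta$ on the left. Taking the infimum over $Q$ at each point we obtain
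$$\det(u^\delta_{j\bar l})\geq(n+1)^ne^u.$$
As $u^\delta$ decreases to $u$, \eqref{ma} follows from \cite{BT}.

\vskip 10pt
\noindent{\bf The inequality \eqref{ric}}
\vskip 7pt

It is enough to show that for every linear form $\ell$ with $\ell(X)=1$
\begin{equation}\label{ell}
u_{X\bar X}\geq2\rho^{-2},\qquad\text{where }\rho(w)=\sup_{I_\Omega(w)}|\ell|.
\end{equation}
Indeed, $\widehat A_\Omega(\cdot\,;X)$ is the supremum of the functions $1/\rho$ over a countable dense set of such forms. After a linear change of coordinates $X=e_1=(1,0,\dots,0)$ and $\ell=z_1$.

We use the $L^2$-analogues of Zakharyuta's Chebyshev constants \cite{Za}. Order the monomials of each degree lexicographically. Let $\nu_\alpha$ be the distance, in the norm $\|\cdot\|_w$, from $z^\alpha$ to the span of the later monomials of the same degree. Orthogonalization gives orthonormal bases of the form
$$q_\alpha=z^\alpha/\nu_\alpha+\text{later monomials}.$$
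The order is invariant under translations, so
$$\partial_1q_{\alpha+e_1}=\frac{\alpha_1+1}{\nu_{\alpha+e_1}}z^\alpha+\text{later monomials}.$$
The norm of this polynomial is at least $(\alpha_1+1)\nu_\alpha/\nu_{\alpha+e_1}$. By Lemma \ref{plu}
$$(S_k)_{1\bar1}\geq\sum_{|\alpha|=k}(\alpha_1+1)^2\frac{\nu_\alpha^2}{\nu_{\alpha+e_1}^2}.$$
Average this over $m$ consecutive degrees, keeping in degree $k+j$ only the indices $\alpha+je_1$ with $|\alpha|=k$. We get
\begin{equation}\label{av}
\begin{aligned}
\frac1m\sum_{j=0}^{m-1}(S_{k+j})_{1\bar1}
&\geq\sum_{|\alpha|=k}\frac{\alpha_1^2}m\sum_{j=0}^{m-1}\frac{\nu_{\alpha+je_1}^2}{\nu_{\alpha+(j+1)e_1}^2}\\
&\geq\sum_{|\alpha|=k}\alpha_1^2\left(\frac{\nu_\alpha}{\nu_{\alpha+me_1}}\right)^{2/m}.
\end{aligned}
\end{equation}
Both inequalities in \eqref{two} together give
$$\nu_{\alpha+me_1}\leq\nu_\alpha\|z_1^mq_\alpha\|_w\leq C^2e^{(2k+m)\varepsilon}\rho^m\nu_\alpha.$$

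Fix $\eta>0$, take $m=\lceil\eta k\rceil$, divide \eqref{av} by $k^2d_k$ and let $k\to\infty$. We have
$$\frac1{k^2d_k}\sum_{|\alpha|=k}\alpha_1^2\longrightarrow\frac2{n(n+1)}.$$
Since $\varepsilon$ is arbitrary, the lower limit of the right-hand side is at every point at least $2\rho^{-2}/(n(n+1))$. By \eqref{lim} and Fatou's lemma
$$\left(\frac1\eta\int_1^{1+\eta}s^{n+1}ds\right)u_{1\bar1}\geq2\rho^{-2}.$$
Letting $\eta\to0$ gives \eqref{ell} and completes the proof of Theorem \ref{thm1}. \qed

\section{\bf Proof of Theorem \ref{thm2}}

Write $r=\tanh R$ and $B=B_\Omega(w,R)$, so that $\sinh^2R=r^2/(1-r^2)$. For each $k$ choose an orthonormal basis $f_{k,1},\dots,f_{k,d_k}$ of $H_k(w)\ominus H_{k+1}(w)$. Together they form an orthonormal basis of $H$, and so
\begin{equation}\label{trace}
\int_BK_\Omega\,d\lambda=\sum_{k=0}^\infty\sum_{a=1}^{d_k}\int_B|f_{k,a}|^2d\lambda.
\end{equation}
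We will estimate each term from both sides.

\vskip 10pt
\noindent{\bf The lower bound}
\vskip 7pt

Let $\Omega$ be bounded and pseudoconvex. We use the monotonicity of the higher order Bergman kernels proved by B\l ocki and Zwonek \cite{BZ4}. If $\|\cdot\|_{w,r}$ denotes the norm on $P_k$ defined by the domain $\{G_w<\log r\}$, and $\|\cdot\|^*_{w,r}$ the dual norm, it says that $r^{k+n}\|\xi\|^*_{w,r}$ is nondecreasing in $r\in(0,1]$ for every $\xi\in P_k^*$. By duality
$$\|p\|_{w,r}\geq r^{k+n}\|p\|_w,\qquad p\in P_k.$$
The leading term $p$ of $f_{k,a}$ satisfies $\|p\|_w=1$. Hence $\int_B|f_{k,a}|^2d\lambda\geq r^{2(k+n)}$, and by \eqref{trace}
$$\int_BK_\Omega\,d\lambda\geq\sum_{k=0}^\infty d_k\,r^{2(k+n)}=\frac{r^{2n}}{(1-r^2)^n}.$$
If $\Omega$ is balanced and $w=0$ then $B=r\Omega$ and $f_{k,a}\in P_k$, so we have equality.

\vskip 10pt
\noindent{\bf The upper bound}
\vskip 7pt

We may assume that $\Omega$ is strongly convex with $C^\infty$ boundary. Indeed, if such domains $\Omega_j$ increase to $\Omega$, then $K_\Omega\leq K_{\Omega_j}$ and the balls $B_{\Omega_j}(w,R)$ increase to $B$.

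We recall what we need from \cite{L}. Put $I=I_\Omega(w)$. Its boundary is smooth, and for $X\in\partial I$ there is a unique complex geodesic $\varphi_X\colon\Delta\to\Omega$, where $\Delta$ is the unit disc, with $\varphi_X(0)=w$ and $\varphi_X'(0)=X$. It is smooth in $(X,\zeta)\in\partial I\times\bar\Delta$. The map $\zeta X\mapsto\varphi_X(\zeta)$ is a diffeomorphism from $\bar I\setminus\{0\}$ onto $\bar\Omega\setminus\{w\}$, and
$$G_w(\varphi_X(\zeta))=\log|\zeta|.$$
For $x\in\mathbb C^{n-1}$ set
$$X(x)=\frac{(1,x)}{A_\Omega(w;(1,x))},\qquad\Phi(\zeta,x)=\varphi_{X(x)}(\zeta).$$
Then $\Phi$ maps $(\Delta\setminus\{0\})\times\mathbb C^{n-1}$ diffeomorphically onto a subset of $\Omega$ of full measure. Let $J$ be the absolute value of its real Jacobian.

\begin{lem}\label{jac}
For every $x$ the function
$$\log J(\zeta,x)-(n-1)\log\big(|\zeta|^2(1-|\zeta|^2)\big)$$
extends to a subharmonic function of $\zeta\in\Delta$.
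\end{lem}

The matrix $\mu$ in the proof is the deformation tensor of Bland and Duchamp \cite{BD}. The use of the Schwarz lemma along the leaves of a Monge--Amp\`ere foliation goes back to Burns \cite{Bu}.

\begin{proof}
For $n=1$ we have $J=|\varphi_X'|^2$, so assume that $n\geq2$. The form $dd^cG_w$ is nonnegative and vanishes on the geodesics, hence their tangent lines lie in its kernel. Since it is closed, $\Phi^*dd^cG_w$ is the pull-back of a $2$-form $\theta$ on $\mathbb C^{n-1}$, independent of $\zeta$. Near $\partial\Omega$ the function $G_w$ is a smooth defining function of a strongly pseudoconvex domain. So $dd^cG_w$ has rank $n-1$ there, and $\theta$ is nondegenerate.

Fix $x$ and write $\varphi=\varphi_{X(x)}$. As $\varphi'$ does not vanish, there is a holomorphic $M\colon\Delta\to GL_n(\mathbb C)$ with $M\varphi'=e_1$. Let $N$ consist of the last $n-1$ rows of $M$. The derivative $d_x\Phi$ is holomorphic in $\zeta$ and vanishes for $\zeta=0$. Therefore
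$$T_\zeta y:=\zeta^{-1}N(\zeta)\,d_x\Phi(y)=a(\zeta)y+b(\zeta)\bar y,\qquad y\in\mathbb C^{n-1},$$
where $a$ and $b$ are holomorphic matrices on $\Delta$. Since $N(0)X(x)=0$, we have
$$T_0y=\frac{N(0)(0,y)}{A_\Omega(w;(1,x))}.$$
Thus $b(0)=0$ and $a(0)$ is invertible.

For $\zeta\neq0$ the map $T_\zeta$ is invertible and carries $\theta$ to a positive $(1,1)$-form, namely $|\zeta|^2$ times the one induced by $dd^cG_w$ on $\mathbb C^n/\mathbb C\varphi'(\zeta)$. Letting $\zeta\to0$ we see that $\theta$ is itself a nonnegative $(1,1)$-form. It is nondegenerate, so after a complex linear change of $y$ we may assume that $\theta=i\sum dy_j\wedge d\bar y_j$ at $x$.

For each $\zeta$ we can now compose $T_\zeta$ with an invertible complex linear map to get a map $y\mapsto\alpha y+\beta\bar y$ preserving $\theta$. Such a map satisfies
$$\alpha\alpha^*-\beta\beta^*=1,\qquad\alpha\beta^T=\beta\alpha^T.$$
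It follows that $a$ is invertible and that the holomorphic matrix $\mu=a^{-1}b=\alpha^{-1}\beta$ is symmetric, with operator norm less than $1$. The real determinant of $y\mapsto y+\mu\bar y$ is $\det(1-\mu\mu^*)$. Hence, up to a positive constant,
$$J=|\zeta|^{2n-2}\,|\det M|^{-2}\,|\det a|^2\,\det(1-\mu\mu^*).$$

It remains to show that
$$g=\log\det(1-\mu\mu^*)-(n-1)\log(1-|\zeta|^2)$$
is subharmonic. Under automorphisms of $\Delta$ and of the matrix unit ball the two terms change by harmonic functions. So it suffices to compute the Laplacian at $0$ when $\mu(0)=0$. In this case
$$g_{\zeta\bar\zeta}(0)=n-1-\operatorname{tr}\big(\mu'(0)\mu'(0)^*\big)\geq0,$$
because $\|\mu'(0)\|\leq1$ by the Schwarz lemma.
\end{proof}

Let $f\in H_k(w)$ have norm $1$. The function $f(\Phi(\zeta,x))/\zeta^k$ is holomorphic in $\zeta$, so by Lemma \ref{jac}
$$|f\circ\Phi|^2J=|\zeta|^{2(k+n-1)}(1-|\zeta|^2)^{n-1}h(\zeta,x),$$
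where $h\geq0$ is subharmonic in $\zeta$. Integrate over $x$ and over the circle $|\zeta|^2=s$. We obtain, for all $r\in(0,1]$,
$$\int_{\{G_w<\log r\}}|f|^2d\lambda=\int_0^{r^2}\chi(s)\beta_k(s)\,ds,$$
where $\chi$ is nondecreasing and
$$\beta_k(s)=\frac{(k+2n-1)!}{(k+n-1)!\,(n-1)!}\,s^{k+n-1}(1-s)^{n-1}$$
is a probability density on $(0,1)$. The $\beta_k$-mean of $\chi$ over $(0,r^2)$ does not exceed its mean over $(0,1)$, which is $\|f\|^2=1$. Therefore
$$\int_B|f|^2d\lambda\leq\int_0^{r^2}\beta_k(s)\,ds.$$
Finally,
$$\begin{aligned}
\sum_{k=0}^\infty d_k\beta_k(s)
&=\frac{s^{n-1}(1-s)^{n-1}}{((n-1)!)^2}\sum_{k=0}^\infty\frac{(k+2n-1)!}{k!}s^k\\
&=\frac{(2n-1)!}{((n-1)!)^2}\,\frac{s^{n-1}}{(1-s)^{n+1}}
=\binom{2n-1}n\frac d{ds}\left(\frac s{1-s}\right)^n.
\end{aligned}$$
Inserting this in \eqref{trace} gives the second inequality in \eqref{vol}. \qed

\vskip 7pt

For convex $\Omega$ the proof also shows when the lower bound is attained. Equality for one $R$ forces $\int_B|f_{0,1}|^2d\lambda=r^{2n}$, and hence $r^{2n}K_B(w)\geq K_\Omega(w)$. The nondecreasing function $t\mapsto t^{2n}K_{\{G_w<\log t\}}(w)$ is then constant on $[r,1]$. By \cite[Theorem 1.1]{W} this happens only if there is a biholomorphism of $\Omega$ onto a balanced domain taking $w$ to $0$.

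\section{\bf Proof of Proposition \ref{prop}}

We use a jump of the Azukawa metric of the kind known for elementary Reinhardt domains, see \cite{JP}. Let $P=z_1z_2(z_1+z_2)$, $X=(1,1)$, and
$$\Omega_j=\{|P|^2+|z|^2/j<1\},\qquad D=\{|P|<1\}.$$
The domains $\Omega_j$ are smooth, bounded, strongly pseudoconvex and balanced, and they increase to $D$. As at the beginning of Section 2, $A_{\Omega_j}$ decreases to $A_D$.

The function $\frac13\log|P|$ competes for the Green function with pole at $0$. Hence
\begin{equation}\label{centre}
A_{\Omega_j}(0;X)\geq2^{1/3},\qquad\lambda(I_{\Omega_j}(0))\leq\lambda(D).
\end{equation}
Here $\lambda(D)<\infty$, because $|P|^{-4/3}$ is integrable on the unit sphere.

Now take $w\in D$ with $P(w)\neq0$. For $0<|\tau|<1$ the curve $\{P=\tau\}$ is a torus with three points removed, so the Green function $G_w$ of $D$ is constant on it. Thus $G_w=g\circ P$ on $\{P\neq0\}$, where $g$ extends to a negative subharmonic function on $\Delta$ with a logarithmic pole at $P(w)$. Comparing $g$ with the Green function of $\Delta$ we get
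$$A_D(w;Y)\leq\frac{|P'(w)Y|}{1-|P(w)|^2},\qquad Y\in\mathbb C^2.$$
In particular $\lambda(I_D(w))=\infty$, and for $|\zeta|=1/4$
$$A_D(\zeta X;X)\leq\frac{6|\zeta|^2}{1-4|\zeta|^6}<1.$$
By monotone convergence and \eqref{centre}, for large $j$ both $\log A_{\Omega_j}(\zeta X;X)$ and $-\log\lambda(I_{\Omega_j}(\zeta X))$ are greater at $\zeta=0$ than their means over the circle $|\zeta|=1/4$. \qed

\begin{thebibliography}{99}

\bibitem{BT} E. Bedford, B. A. Taylor, {\it A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982), 1--40.

\bibitem{BB} R. Berman, S. Boucksom, {\it Growth of balls of holomorphic sections and energy at equilibrium}, Invent. Math. 181 (2010), 337--394.

\bibitem{BL} B. Berndtsson, L. Lempert, {\it A proof of the Ohsawa--Takegoshi theorem with sharp estimates}, J. Math. Soc. Japan 68 (2016), 1461--1472.

\bibitem{BD} J. Bland, T. Duchamp, {\it Moduli for pointed convex domains}, Invent. Math. 104 (1991), 61--112.

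\bibitem{B1} Z. B\l ocki, {\it Suita conjecture and the Ohsawa--Takegoshi extension theorem}, Invent. Math. 193 (2013), 149--158.

\bibitem{B2} Z. B\l ocki, {\it A lower bound for the Bergman kernel and the Bourgain--Milman inequality}, Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2116, Springer, 2014, 53--63.

\bibitem{BZ1} Z. B\l ocki, W. Zwonek, {\it Estimates for the Bergman kernel and the multidimensional Suita conjecture}, New York J. Math. 21 (2015), 151--161.

\bibitem{BZ2} Z. B\l ocki, W. Zwonek, {\it On the Suita conjecture for some convex ellipsoids in $\mathbb C^2$}, Exp. Math. 25 (2016), 8--16.

\bibitem{BZ3} Z. B\l ocki, W. Zwonek, {\it One dimensional estimates for the Bergman kernel and logarithmic capacity}, Proc. Amer. Math. Soc. 146 (2018), 2489--2495.

\bibitem{BZ4} Z. B\l ocki, W. Zwonek, {\it Generalizations of the higher dimensional Suita conjecture and its relation with a problem of Wiegerinck}, J. Geom. Anal. 30 (2020), 1259--1270.

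\bibitem{Bu} D. Burns, {\it Curvatures of Monge--Amp\`ere foliations and parabolic manifolds}, Ann. of Math. 115 (1982), 349--373.

\bibitem{D} J.-P. Demailly, {\it Mesures de Monge--Amp\`ere et mesures pluriharmoniques}, Math. Z. 194 (1987), 519--564.

\bibitem{GZ} Q. Guan, X. Zhou, {\it A solution of an $L^2$ extension problem with an optimal estimate and applications}, Ann. of Math. 181 (2015), 1139--1208.

\bibitem{H} L. H\"ormander, {\it An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem{JP} M. Jarnicki, P. Pflug, {\it Invariant Distances and Metrics in Complex Analysis}, 2nd ed., de Gruyter, 2013.

\bibitem{K} S. Kikuta, {\it Carath\'eodory measure hyperbolicity and positivity of canonical bundles}, Proc. Amer. Math. Soc. 139 (2011), 1411--1420.

\bibitem{L} L. Lempert, {\it La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule}, Bull. Soc. Math. France 109 (1981), 427--474.

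\bibitem{N} S. Nivoche, {\it The pluricomplex Green function, capacitative notions, and approximation problems in $\mathbb C^n$}, Indiana Univ. Math. J. 44 (1995), 489--510.

\bibitem{R} R. Rumely, {\it A Robin formula for the Fekete--Leja transfinite diameter}, Math. Ann. 337 (2007), 729--738.

\bibitem{S} N. Suita, {\it Capacities and kernels on Riemann surfaces}, Arch. Rational Mech. Anal. 46 (1972), 212--217.

\bibitem{T} N. Tholozan, {\it Volume entropy of Hilbert metrics and length spectrum of Hitchin representations into $PSL(3,\mathbb R)$}, Duke Math. J. 166 (2017), 1377--1403.

\bibitem{W} Z.-G. Wang, {\it Equality in the multidimensional Suita inequality on convex domains}, arXiv:2611.39490.

\bibitem{Za} V. P. Zakharyuta, {\it Transfinite diameter, Chebyshev constants, and capacity for compacta in $\mathbb C^n$}, Math. USSR Sb. 25 (1975), 350--364.

\bibitem{Zw} W. Zwonek, {\it Regularity properties of the Azukawa metric}, J. Math. Soc. Japan 52 (2000), 899--914.

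\end{thebibliography}

\end{document}
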